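\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\MM{\mathbb M}
\newcommand\ep{\varepsilon}
\newcommand\va{\mathbf a}
\newcommand\vb{\mathbf b}
\newcommand\vu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

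\title{Janossy densities at the spectral edge\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rider and Zhou showed that the Janossy densities of regular unitary ensembles have a universal
limit at the spectral edge. We give a short proof in which steepest descent is replaced by a crude
bound on the orthogonal polynomials and the maximum principle. The limit requires regularity only
at the edge in question. The proof also settles the rate. The error $\OO(n^{-2/3})$ stated by Rider
and Zhou is correct when the spectrum is one interval. For several intervals it is false in
general: there is a term of order $n^{-1/3}$, which we compute. Moving the edge by $\OO(1/n)$
restores the stated rate for every regular potential.
\end{abstract}

\section{Introduction}

Let $M$ be an $n\times n$ random Hermitian matrix with law proportional to $e^{-n\tr V(M)}\,dM$.
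Its eigenvalues form a determinantal process with kernel
\[
 K_n(x,y)=\sqrt{w(x)w(y)}\,\sum_{j<n}p_j(x)p_j(y),\qquad w=e^{-nV},
\]
where the $p_j$ are the orthonormal polynomials for $w$ on $\R$. The Janossy density of a set
$\Gamma$ is the probability density of finding eigenvalues at $x_1,\dots,x_m\in\Gamma$ and nowhere
else in $\Gamma$. It equals $\det(1-K_{n,\Gamma})\det[L_{n,\Gamma}(x_i,x_j)]$, where $K_{n,\Gamma}$
is the restriction of $K_n$ to $\Gamma$ and $L_{n,\Gamma}=K_{n,\Gamma}(1-K_{n,\Gamma})^{-1}$.
By an identity of Borodin and Soshnikov \cite{BS},
\begin{equation}\label{BS}
 L_{n,\Gamma}(x,y)=\sqrt{w(x)w(y)}\;\frac{\tilde\gamma_{n-1}}{\tilde\gamma_n}\,
 \frac{\tilde p_n(x)\tilde p_{n-1}(y)-\tilde p_{n-1}(x)\tilde p_n(y)}{x-y},
\end{equation}
where the $\tilde p_j=\tilde\gamma_jx^j+\cdots$, $\tilde\gamma_j>0$, are orthonormal for $w$ on
$\R\setminus\Gamma$.

We assume throughout that
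\begin{equation}\label{a1}
 V\text{ is real analytic on }\R,\qquad \lim_{|x|\to\infty}\frac{V(x)}{\log(1+x^2)}=+\infty .
\end{equation}
The equilibrium measure $\mu$ is the probability measure minimizing
$\iint\log|x-y|^{-1}d\mu\,d\mu+\int V\,d\mu$. It has a density $\psi$, and its support $J$ is a finite
union of compact intervals, the \emph{bands} \cite{DKM}. We place the right endpoint of $J$ at $1$
and assume that, for some $c_V>0$,
\begin{equation}\label{a2}
 \psi(x)\sim\pi^{-1}c_V^{3/2}\sqrt{1-x}\qquad\text{as }x\uparrow1 .
\end{equation}
(This $c_V$ is the scale on which $K_n$ tends to the Airy kernel.) The potential is \emph{regular}
if $\psi$ vanishes like a square root at every endpoint of $J$, is positive inside $J$, and the
inequality in \eqref{EL} below is strict off $J$.

For real $\alpha$ put $c=1+\alpha/(c_Vn^{2/3})$ and
\[
 \widehat L_{n,\alpha}(x,y)=\frac1{c_Vn^{2/3}}\,
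 L_{n,[c,\infty)}\Bigl(1+\frac{x}{c_Vn^{2/3}},\,1+\frac{y}{c_Vn^{2/3}}\Bigr).
\]
The main theorem of Rider and Zhou \cite[Theorem 1.1]{RZ} states that, for regular $V$,
\begin{equation}\label{RZ}
 \widehat L_{n,\alpha}(x,y)=\MM_\alpha(x,y)+\OO(n^{-2/3}),\qquad
 \MM_\alpha(x,y)=\frac{f_\alpha(x)g_\alpha(y)-g_\alpha(x)f_\alpha(y)}{x-y},
\end{equation}
uniformly on compact subsets of $(\alpha,\infty)$, with functions $f_\alpha,g_\alpha$ that do not
depend on $V$. We prove the following.

\begin{theorem}\label{main}
Assume \eqref{a1} and \eqref{a2}, and let $f_\alpha,g_\alpha$ be the universal functions defined
below. There are real numbers $\kappa_{n,\alpha}=\OO(1)$ such that
\begin{equation}\label{expansion}
 \widehat L_{n,\alpha}(x,y)=\MM_\alpha(x,y)+\kappa_{n,\alpha}\,n^{-1/3}f_\alpha(x)f_\alpha(y)
 +\OO(n^{-2/3}).
\end{equation}
The estimates are uniform for $\alpha$ and $x,y\ge\alpha$ in bounded sets.
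\end{theorem}

\begin{definition}\label{def}
Let $\mathcal K_\alpha$ be the operator on $L^2(\alpha,\infty)$ with the Airy kernel
\[
 \mathcal K(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds .
\]
Then $f_\alpha=(1-\mathcal K_\alpha)^{-1}\Ai$ and $g_\alpha=(1-\mathcal K_\alpha)^{-1}\Ai'$.
\end{definition}

In \cite{RZ} the limit is written with two pairs of functions, taken from Riemann--Hilbert problems
$RHP^{\rightarrow}$ (for $\alpha>0$) and $RHP^{\leftarrow}$ (for $\alpha\le0$, evaluated at
$x-\alpha$ and $y-\alpha$). We solve both problems and find
\begin{equation}\label{pairs}
 (f^{\rightarrow}_\alpha,g^{\rightarrow}_\alpha)=(f_\alpha,g_\alpha),\qquad
 (f^{\leftarrow}_\alpha,g^{\leftarrow}_\alpha)(x-\alpha)
 =\bigl(f_\alpha,\ g_\alpha-\tfrac{\alpha^2}4f_\alpha\bigr)(x).
\end{equation}
So both limit kernels of \cite{RZ} are the $\MM_\alpha$ given by Definition \ref{def}.

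It remains to decide when the middle term of \eqref{expansion} can be dropped. Suppose there are
$N+1$ bands. Let $R$ be the monic polynomial whose zeros are their endpoints, and take $\sqrt R$
analytic off $J$ with $\sqrt{R(z)}\sim z^{N+1}$. Let $\Pi$ be the polynomial part at infinity of
$\sqrt{R(z)}/(z-1)$, which is monic of degree $N$. Set
\[
 \Delta_n=\mathbb E\tr\Pi(M)-n\int\Pi\,d\mu,\qquad \kappa_n=\frac{2\Delta_n}{\sqrt{c_VR'(1)}} .
\]

\begin{theorem}\label{rate}
Let $V$ be regular.
\begin{enumerate}
\item[(i)] $\kappa_{n,\alpha}=\kappa_n+\OO(n^{-1/3})$, uniformly for bounded $\alpha$. Hence
\eqref{RZ} holds if and only if $\Delta_n=\OO(n^{-1/3})$.
\item[(ii)] If $J$ is one interval, then $\Pi=1$ and $\Delta_n=0$, so \eqref{RZ} holds.
\item[(iii)] If $V$ is a polynomial and $J$ consists of two bands of unequal mass, then
$\Delta_n\not\to0$, so \eqref{RZ} fails for every $\alpha$. There are regular quartic potentials of
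this kind.
\end{enumerate}
\end{theorem}

Thus the limit in \cite[Theorem 1.1]{RZ} always holds, but its error term cannot be proved as
printed for all regular $V$. Corollary \ref{shift} gives the version with that error term which is
true in full generality. The discrepancy comes from \cite[Remark 4.2]{RZ}, where a matrix containing
a factor of size $n^{1/6}$ is taken to be bounded.

Section 2 fixes notation. Section 3 bounds the orthogonal polynomials, Section 4 writes down the
limiting object, and Section 5 compares the two, which proves Theorem \ref{main}. Section 6 proves
Theorem \ref{rate}, and Section 7 proves \eqref{pairs}. Besides \eqref{BS} and textbook analysis, the
inputs are the description of $\mu$ in Section \ref{eqm} and classical facts on the Airy function
and kernel. No asymptotic result on orthogonal polynomials or random matrices is used, except in
the counterexample (iii).

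\medskip
\noindent{\bf Remark.}
The proof in \cite{RZ} follows the steepest descent analysis of \cite{DKMVZ}. It also needs an
$n$-dependent constrained equilibrium measure, a vanishing lemma for each local problem, and
continuity of the solutions in $\alpha$. Claeys and Kuijlaars \cite{CK} treat a closely related
transition by reducing it to an earlier Painlev\'e II analysis. For one band, a shorter route is to
insert known edge estimates for $K_n$ into $K_{n,\Gamma}(1-K_{n,\Gamma})^{-1}$. Such estimates are in
\cite{DG,KSSV}, and to all orders in \cite{LMZ}, but they are themselves proved by steepest descent.
The argument below has no lenses, no outer parametrix, no parametrices at the other endpoints and no
small-norm theory, and it treats both signs of $\alpha$ together. It also confirms the suggestion in
\cite{RZ} that \eqref{a2} should suffice for the limit.

Several ingredients are borrowed. The matrix $Y$ is that of \cite{FIK}, and the local variable $\xi$
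and the Airy matrix are as in \cite{DKMVZ}. Definition \ref{def} and the matrix $X$ of Section 4 come
from \cite{IIKS,TW}; multiplying such a matrix by a model solution is a standard step, see
\cite{CIK}. Lemma \ref{BW} is an $L^2$ Bernstein--Walsh inequality in the tradition of Szeg\H o and
Widom \cite{W}. Lemma \ref{trial} uses the discretization of potentials familiar from weighted
approximation \cite{T}. Identity \eqref{loop} is a form of the loop equation \cite{J}. Closest in
spirit is Piorkowski \cite{P}, who uses a priori bounds to avoid the \emph{local} parametrices for a
fixed weight on $[-1,1]$; we keep one local parametrix and avoid the rest. A different
complex-analytic approach to the Airy limit is due to Levin and Lubinsky \cite{LL}.

\subsection{Janossy densities and the position of the edge}

The term of order $n^{-1/3}$ only reflects a small displacement of the edge.

\begin{cor}\label{shift}
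Let $V$ be regular. Put $\tau_n=1+\kappa_n/(c_Vn)=1+\OO(1/n)$ and
$\Gamma=[\tau_n+\alpha/(c_Vn^{2/3}),\infty)$. Then, with the uniformity of Theorem \ref{main},
\[
 \frac1{c_Vn^{2/3}}\,L_{n,\Gamma}\Bigl(\tau_n+\frac{x}{c_Vn^{2/3}},\,\tau_n+\frac{y}{c_Vn^{2/3}}\Bigr)
 =\MM_\alpha(x,y)+\OO(n^{-2/3}).
\]
\end{cor}

\begin{proof}
By \cite{IIKS,TW}, $\MM_\alpha$ is the kernel of $(1-\mathcal K_\alpha)^{-1}-1$. So
$m(s)=\MM_{\alpha+s}(x+s,y+s)$ is the resolvent kernel of $\mathcal K(x+s,y+s)$ on the fixed space
$L^2(\alpha,\infty)$. The latter kernel is smooth in $s$, with derivative $-\Ai(x+s)\Ai(y+s)$. Hence
$m$ is smooth and $m'(s)=-f_{\alpha+s}(x+s)f_{\alpha+s}(y+s)$. With $s=\kappa_nn^{-1/3}$, the left
side in the corollary is $\widehat L_{n,\alpha+s}(x+s,y+s)$. By Theorems \ref{main} and \ref{rate}
this equals $m(s)-sm'(s)+\OO(n^{-2/3})=m(0)+\OO(n^{-2/3})$.
\end{proof}

\section{The matrix $Y$ and the plan of the proof}

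From now on $n$ is large and $\alpha$ lies in a bounded set. Constants $C,\eta>0$ and positive
integers $k$ may change from line to line, but do not depend on $n$ or $\alpha$. We also allow
$\alpha=c=\infty$, in which case the right side of \eqref{BS} is $K_n$. We write
$\|p\|^2=\int_{-\infty}^c|p|^2w$ and $\sigma_3=\smat100{-1}$. A single subscript $1$ or $2$ on a
matrix denotes a column. For a column $v$, $v^\perp$ is the row $(v_2,-v_1)$.

Define the $2\times2$ matrix $Y$ by
\[
 Y_1=\begin{pmatrix}\tilde p_n/\tilde\gamma_n\\ \tilde\gamma_{n-1}\tilde p_{n-1}\end{pmatrix},
 \qquad Y_2(z)=\int_{-\infty}^c\frac{Y_1(t)w(t)}{z-t}\,dt .
\]
Let $p(z)=\lambda z^n+\cdots$ have degree at most $n$. Since
$(p(z)-p(t))/(z-t)=\lambda t^{n-1}+\cdots$, orthogonality gives
\begin{equation}\label{mult}
 p(z)Y_2(z)=\begin{pmatrix}0\\ \lambda\end{pmatrix}
 +\int_{-\infty}^c\frac{p(t)Y_1(t)w(t)}{z-t}\,dt .
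\end{equation}
Taking $p=Y_{11}$ and $p=Y_{21}$ shows that $\det Y=1$.

In a complex neighborhood of $\R$ where $V$ is analytic, put $\Phi=Ye^{-nV\sigma_3/2}$. This matrix
is analytic off $(-\infty,c]$ and has at most a logarithmic singularity at $c$. By Plemelj's formula
its boundary values from above and below satisfy
\begin{equation}\label{jump}
 \Phi_+=\Phi_-\mat1{-2\pi i}01\qquad\text{on }(-\infty,c).
\end{equation}
Formula \eqref{BS} reads
\begin{equation}\label{kernel}
 L_{n,[c,\infty)}(z,z')=\frac{\det[\Phi_1(z),\Phi_1(z')]}{z-z'} .
\end{equation}

We shall divide $\Phi$ by an explicit matrix with the same jump. The quotient is analytic near $1$,
and a constant left factor of determinant one cancels in \eqref{kernel}. So we do not need the
asymptotics of the quotient, only that it is bounded. By the following classical device, even a
bound that blows up at the real axis is enough.

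\begin{lemma}\label{max}
Let $H$ be analytic on the closed disk $|z-x_0|\le r$, with $x_0$ real. If
$|H(z)|\le\delta\,|\IM z|^{-k}$ on the boundary, then $|H(z)|\le(3/r)^k\delta$ for $|z-x_0|\le r/2$.
\end{lemma}

\begin{proof}
The modulus of $(z-x_0)^2-r^2$ is $2r|\IM z|$ on the boundary and at least $3r^2/4$ on the smaller
disk. Apply the maximum principle to $((z-x_0)^2-r^2)^kH(z)$.
\end{proof}

\subsection{The equilibrium measure and the local variable}\label{eqm}

Put $g(z)=\int\log(z-t)\,d\mu(t)$, $U=\RE g$ and $\phi=V/2-g$. Adding a constant to $V$ changes none
of the kernels, so we may write the Euler--Lagrange conditions, which characterize $\mu$, as
\begin{equation}\label{EL}
 2U=V\ \text{ on }J,\qquad 2U\le V\ \text{ on }\R .
\end{equation}
We use the following result of \cite{DKM}. Under \eqref{a1}, the function
$q(z)=\frac14V'(z)^2-\int\frac{V'(z)-V'(t)}{z-t}\,d\mu(t)$, which is analytic near $\R$, satisfies
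\begin{equation}\label{q}
 \psi=\pi^{-1}\sqrt{\max(-q,0)}\ \text{ on }\R,\qquad (\phi')^2=q\ \text{ off }J .
\end{equation}
In particular $\psi$ is bounded. Its zeros in $J$ form a finite set $\mathcal Z$, which contains
the endpoints. Since $q'/q$ has only simple poles,
\begin{equation}\label{logder}
 |\psi'(x)/\psi(x)|\le C/\dist(x,\mathcal Z),\qquad x\in J\setminus\mathcal Z .
\end{equation}
Like the potential of any probability measure on $J$ with bounded density, $U$ is continuous and
\begin{equation}\label{growth}
 U(z)=\log(1+|z|)+\OO(1),\qquad z\in\C .
\end{equation}

By \eqref{a2}, $q$ has a simple zero at $1$ with $q'(1)=c_V^3$. By \eqref{EL}, $\phi(1)=0$ and
$\phi\ge0$ to the right of $1$. Therefore, near $1$ and off $(-\infty,1]$,
\begin{equation}\label{xi}
 \phi(z)=\int_1^z\sqrt{q(s)}\,ds=\tfrac23\,\xi(z)^{3/2},\qquad \xi(1)=0,\quad\xi'(1)=c_V,
\end{equation}
where $\xi$ is analytic at $1$ and real on $\R$. Fractional powers are principal. Fix $r>0$ so small
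that $V$ is analytic and $\xi$ is conformal in a neighborhood of $|z-1|\le r$. There $\xi$ preserves
the sign of the imaginary part.

\section{A priori bounds}

The aim of this section is the following estimate.

\begin{proposition}\label{apriori}
We have $\|Y_{11}\|+\|Y_{21}\|\le C$. For nonreal $z$ in any fixed bounded set,
\[
 Y(z)\,e^{-nU(z)\sigma_3}=\OO(|\IM z|^{-k}).
\]
\end{proposition}

\subsection{Growth of polynomials off the support}

Let $d(z)=\dist(z,J)$ and $J_c=J\cap(-\infty,c]$.

\begin{lemma}\label{BW}
For every polynomial $p$ of degree at most $n$ and every $z\notin J$,
\[
 |p(z)|\le C\bigl(1+1/d(z)\bigr)^k\,e^{nU(z)}\Bigl(\int_{J_c}|p|^2w\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $W(z)=\mu(J_c)^{-1}\int_{J_c}\log|z-t|\,d\mu(t)$; for $\alpha\ge0$ this is just $U$. The number
$m=n\mu((c,\infty))$ is bounded by \eqref{a2}, and $n(U-W)=n\int_{t>c}\log|z-t|\,d\mu(t)-mW$. Since
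$W$ also satisfies \eqref{growth},
\begin{equation}\label{UW}
 -C-m\log\bigl(1+1/d(z)\bigr)\le n\bigl(U(z)-W(z)\bigr)\le C .
\end{equation}
The function $u=|p|e^{-nW}$ is continuous on the Riemann sphere, and $\log u$ is subharmonic off
$J_c$, including at infinity. Hence $u(z)^{1/2}\le\int u^{1/2}d\omega_z$, where $\omega_z$ is harmonic
measure for the complement of $J_c$.

On a component $[a,b]$ of $J_c$, $\omega_z$ is at most harmonic measure for the larger domain
complementary to $[a,b]$. By the Joukowski map and the Poisson formula, the latter has density at most
$C(1+1/d(z))\,((b-t)(t-a))^{-1/2}$. This function of $t$ is in $L^{4/3}$, and $b-a$ is bounded below.
H\"older's inequality now gives
\[
 u(z)\le C\bigl(1+1/d(z)\bigr)^2\Bigl(\int_{J_c}u^2\Bigr)^{1/2}.
\]
On $J_c$ we have $u^2\le C|p|^2w$, by \eqref{EL} and the upper bound in \eqref{UW}. The lower bound
in \eqref{UW} finishes the proof.
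\end{proof}

\subsection{A trial polynomial}

\begin{lemma}\label{trial}
There is a monic polynomial $Q$ of degree $n-1$ such that
\[
 (1+|x|)\,|Q(x)|\le Ce^{nU(x)}\ \text{ on }\R,\qquad
 |Q(z)|\ge C^{-1}|\IM z|^ke^{nU(z)}\ \text{ on bounded sets}.
\]
\end{lemma}

\begin{proof}
Let $m=n-1-\#\mathcal Z$ and $F(t)=\mu((-\infty,t])$. Let $P$ be the monic polynomial whose zeros
are the $m$ jump points of $\lfloor mF+\frac12\rfloor$. Put
\[
 D=\lfloor mF+\tfrac12\rfloor-mF=\mathsf s(mF),
\]
where $\mathsf s$ is a sawtooth function of period one and mean zero. Then $|D|\le\frac12$, and $D$
vanishes outside the convex hull of $J$. Integration by parts gives
\begin{equation}\label{saw}
 \log|P(z)|-mU(z)=\int\log|z-t|\,dD(t)=\RE\int\frac{D(t)}{z-t}\,dt .
\end{equation}
For nonreal $z$, the right side is at least $-\log(1+C/|\IM z|)$.

Now let $x$ be real, not in $\mathcal Z$ and not a zero of $P$. Then the right side of \eqref{saw} is
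the principal value
\[
 \int_0^\infty\frac{D(x-v)-D(x+v)}{v}\,dv .
\]
Put $\delta=\frac12\dist(x,\mathcal Z)$. The range $v>\delta$ contributes at most $\log(1+C/\delta)$.
We claim that the range $v<\delta$ contributes at most $C$. If $x\notin J$, the integrand vanishes
there. If $x\in J$, put $\lambda=1/(m\psi(x))$. By \eqref{logder}, on $[x-\delta,x+\delta]$ the
function $1/(m\psi)$ is comparable to $\lambda$ and has total variation $\OO(\lambda)$. This has two
consequences.
\begin{itemize}
\item Since $D+mF$ is nondecreasing, $D(x-v)-D(x+v)\le m\int_{x-v}^{x+v}\psi\le Cv/\lambda$.
So the range $v<\min(\lambda,\delta)$ contributes at most $C$.
\item Let $\mathsf S$ be a primitive of $\mathsf s$; it is bounded. Since
$D=(\mathsf S(mF))'/(m\psi)$, integration by parts shows that the integral of $D$ over any
subinterval of $[x-\delta,x+\delta]$ is $\OO(\lambda)$. A second integration by parts shows that the
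range $\lambda<v<\delta$ contributes $\OO(1)$.
\end{itemize}
This proves the claim, so $|P(x)|\le C(1+1/\dist(x,\mathcal Z))\,e^{mU(x)}$. In view of
\eqref{growth}, the polynomial $Q(z)=P(z)\prod_{t\in\mathcal Z}(z-t)$ has both required properties.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

By Lemma \ref{trial}, \eqref{EL} and \eqref{a1},
\[
 \|Q\|^2+\|xQ\|^2\le C\int_\R e^{n(2U-V)}\le C\int_\R e^{2U-V}<\infty .
\]
Since $Y_{11}$ has the least norm among monic polynomials of degree $n$, we get
$\|Y_{11}\|\le\|xQ\|\le C$. Lemma \ref{BW} with $p=z\tilde p_{n-1}$ and $z\to\infty$ gives
$\|Y_{21}\|=\tilde\gamma_{n-1}\le C$. The bound on the first column now follows from Lemma \ref{BW}.
For the second column, \eqref{mult} with $p=Q$ and the Cauchy--Schwarz inequality give
$|Q(z)Y_2(z)|\le C/|\IM z|$. Divide by $Q(z)$ and use the lower bound of Lemma \ref{trial}. \qed

\section{The model at the right edge}

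We recall from \cite[\S\S9.2, 9.7]{DLMF} that $\Ai\Bi'-\Ai'\Bi=1/\pi$, that
\[
 \chi_\pm(\zeta):=\pi\bigl(\Bi(\zeta)\mp i\Ai(\zeta)\bigr)=2\pi e^{\mp\pi i/6}\Ai(e^{\mp2\pi i/3}\zeta),
\]
and that
\begin{equation}\label{Airy}
 \Ai(\zeta)=\frac{e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi\,\zeta^{1/4}}\bigl(1+\OO(\zeta^{-3/2})\bigr),
 \qquad|\arg\zeta|\le\pi-\ep,
\end{equation}
an expansion which may be differentiated. For $\pm\IM\zeta>0$ set
\[
 A=[\va,\vb]=\mat{\Ai}{\chi_\pm}{\Ai'}{\chi_\pm'} .
\]
Then $\det A=1$, $A'=\smat01\zeta0A$, and $A$ has the jump \eqref{jump} on all of $\R$. Moreover
\begin{equation}\label{Abound}
 \zeta^{\sigma_3/4}A(\zeta)\,e^{\frac23\zeta^{3/2}\sigma_3}=\OO(1),\qquad
 \zeta\to\infty,\ \zeta\notin\R .
\end{equation}
This follows from \eqref{Airy}; near the negative axis use $2\pi i\Ai=\chi_--\chi_+$ and
$\RE\zeta^{3/2}\le0$.

Next we check that Definition \ref{def} makes sense. The Airy kernel defines an orthogonal projection
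$\mathcal K$ on $L^2(\R)$, and $\mathcal K_\alpha$ is compact. Suppose
$\mathcal K_\alpha\varphi=\varphi$, and extend $\varphi$ by zero. Since $\mathcal K$ does not increase
norms, $\mathcal K\varphi=\varphi$ on all of $\R$. But $\mathcal K\varphi$ is entire, so $\varphi=0$.
Thus $\mathcal K_\alpha$ has norm less than one. This norm decreases in $\alpha$, so the estimates
below are uniform for bounded $\alpha$. The column $\vu=(f_\alpha,g_\alpha)^T$ satisfies
\begin{equation}\label{u}
 \vu(\zeta)=\va(\zeta)+\int_\alpha^\infty\mathcal K(\zeta,t)\,\vu(t)\,dt .
\end{equation}
Hence it extends to an entire function, and $\vu(t),\vu'(t)=\OO(e^{-t})$ for $t\ge\alpha$.

We now remove the jump of $A$ to the right of $\alpha$. Set
\[
 X(\zeta)=I+\int_\alpha^\infty\frac{\vu(t)\,\va(t)^\perp}{\zeta-t}\,dt,\qquad\Psi=XA .
\]
For $\alpha=\infty$ read $\vu=\va$ and $\Psi=A$. The numerator of the integrand and its derivative
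decay exponentially. Writing $\zeta/(\zeta-t)=1+t/(\zeta-t)$, we therefore get
\begin{equation}\label{X}
 X(\zeta)=I+\OO(1/\zeta),\qquad\zeta\to\infty,
\end{equation}
uniformly up to the real axis.

\begin{lemma}\label{model}
The matrix $\Psi$ is analytic off $(-\infty,\alpha]$, has the jump \eqref{jump} on
$(-\infty,\alpha)$, and has at most a logarithmic singularity at $\alpha$. Its first column is $\vu$,
its determinant is $1$, and it satisfies \eqref{Abound} in place of $A$.
\end{lemma}

\begin{proof}
Since $\va(t)^\perp\va(\zeta)=(\zeta-t)\mathcal K(\zeta,t)$, equation \eqref{u} says that $X\va=\vu$.
To the left of $\alpha$, $X$ is analytic, so $\Psi$ jumps as $A$ does. To the right of $\alpha$,
using $\va^\perp\vb=-1$,
\[
 X_+\vb_+-X_-\vb_-=X_+(\vb_+-\vb_-)+(X_+-X_-)\vb_-=-2\pi i\,\vu-2\pi i\,\vu\,\va^\perp\vb_-=0 .
\]
The Cauchy integral $X$ is at most logarithmic at $\alpha$. So $\det\Psi=\det X$ is entire and tends
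to $1$, hence equals $1$. Finally $\zeta^{\sigma_3/4}X\zeta^{-\sigma_3/4}$ is bounded at infinity by
\eqref{X}, which gives \eqref{Abound} for $\Psi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\zeta_n(z)=n^{2/3}\xi(z)+\ep_n$, with the real constant $\ep_n$ chosen so that
$\zeta_n(c)=\alpha$. By \eqref{xi}, $\ep_n=\OO(n^{-2/3})$. For $\alpha=\infty$ take $\ep_n=0$.
Define $E$ on $|z-1|\le r$ by
\begin{equation}\label{E}
 \Phi(z)=E(z)\,n^{\sigma_3/6}\,\Psi(\zeta_n(z)).
\end{equation}
The jumps of $\Phi$ and $\Psi(\zeta_n)$ cancel. The singularity of $E$ at $c$ is
$\OO(\log^2|z-c|)$, hence removable. So $E$ is analytic on the closed disk, with $\det E=1$ and
$E(\bar z)=\overline{E(z)}$.

For nonreal $z$ with $|z-1|=r$, write
\[
 E=\Bigl[Ye^{-nU\sigma_3}\Bigr]\;
 e^{(nU-\frac n2V+\frac23\zeta_n^{3/2})\sigma_3}\;
 \Bigl[\zeta_n^{\sigma_3/4}\Psi(\zeta_n)e^{\frac23\zeta_n^{3/2}\sigma_3}\Bigr]^{-1}
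 \bigl(n^{-2/3}\zeta_n\bigr)^{\sigma_3/4}.
\]
The first factor is $\OO(|\IM z|^{-k})$ by Proposition \ref{apriori}. On this circle $|\zeta_n|$ is
comparable to $n^{2/3}$, so the fourth factor is bounded, and so is the third by Lemma \ref{model}.
By \eqref{xi}, $\frac23\zeta_n^{3/2}=n(V/2-g)+\OO(n^{-1/3})$, so the second factor is bounded too.
Lemma \ref{max} yields
\begin{equation}\label{Ebound}
 E(z)=\OO(1),\qquad|z-1|\le r/2 .
\end{equation}
By Cauchy's estimates, the real quantities
\[
 B=E(1)^{-1}E'(1),\qquad\kappa_{n,\alpha}=-B_{21}/c_V
\]
are bounded.

Let $z=1+x/(c_Vn^{2/3})$, with $x$ in a bounded subset of $\C$. Then $\zeta_n(z)=x+\OO(n^{-2/3})$ and
$E(1)^{-1}E(z)=I+(z-1)B+\OO(n^{-4/3})$. Consider
\[
 \vv(x):=n^{-\sigma_3/6}E(1)^{-1}\Phi_1(z)
 =\Bigl[n^{-\sigma_3/6}E(1)^{-1}E(z)\,n^{\sigma_3/6}\Bigr]\vu(\zeta_n(z)).
\]
The conjugation multiplies the $(2,1)$ entry by $n^{1/3}$ and enlarges no other entry. Hence
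\[
 \vv(x)=\begin{pmatrix}f_\alpha(x)\\ g_\alpha(x)-\kappa_{n,\alpha}n^{-1/3}xf_\alpha(x)\end{pmatrix}
 +\OO(n^{-2/3}).
\]
As $n^{-\sigma_3/6}E(1)^{-1}$ has determinant one, \eqref{kernel} gives
\begin{align*}
 (x-y)\,\widehat L_{n,\alpha}(x,y)&=\det[\vv(x),\vv(y)]\\
 &=(x-y)\Bigl(\MM_\alpha(x,y)+\kappa_{n,\alpha}n^{-1/3}f_\alpha(x)f_\alpha(y)\Bigr)+\OO(n^{-2/3}).
\end{align*}
The second equality holds for bounded complex $x$ and $y$. Its remainder is analytic and vanishes at
$x=y$. By the maximum principle in $x$ on a larger disk, the remainder is still $\OO(n^{-2/3})$ after
division by $x-y$. \qed

\section{Proof of Theorem \ref{rate}}

Now $V$ is regular, so $2U-V<0$ off $J$. Together with \eqref{a1} and Lemma \ref{BW}, this shows that
for fixed $\delta>0$ and all $p$ of degree at most $n$,
\begin{equation}\label{tail}
 \int_{d(t)\ge\delta}(1+|t|)^N|p(t)|^2w(t)\,dt\le Ce^{-\eta n}\|p\|^2 .
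\end{equation}

\subsection{Removing the dependence on $\alpha$}

Mark the objects belonging to $\alpha=\infty$ with a superscript $\infty$. Applying \eqref{mult} to
both terms of $Z:=Y(Y^\infty)^{-1}=Y_1(Y_2^\infty)^\perp-Y_2(Y_1^\infty)^\perp$ gives
\[
 Z(z)=I+\int_c^\infty\frac{\Phi_1(t)\,\Phi_1^\infty(t)^\perp}{z-t}\,dt .
\]
By \eqref{E}, \eqref{Ebound}, \eqref{tail} and Proposition \ref{apriori},
\[
 \int_c^\infty|\Phi_1|^2\le Cn^{1/3}\int_c^{1+r/2}|\vu(\zeta_n(t))|^2dt+Ce^{-\eta n}=\OO(n^{-1/3}),
\]
and likewise for $\Phi_1^\infty$. So $Z=I+\OO(n^{-1/3}/|\IM z|)$. By \eqref{E},
\[
 E=Z\,E^\infty\,\Bigl[n^{\sigma_3/6}A(\zeta_n-\ep_n)A(\zeta_n)^{-1}n^{-\sigma_3/6}\Bigr]
 \Bigl[n^{\sigma_3/6}X(\zeta_n)^{-1}n^{-\sigma_3/6}\Bigr].
\]
Both brackets are $I+\OO(n^{-1/3})$ on $|z-1|=r$. For the second this follows from \eqref{X}. For
the first, $n^{\sigma_3/6}A(\zeta)$ solves a linear differential equation whose coefficients are
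$\OO(n^{1/3})$ when $\zeta=\OO(n^{2/3})$, and the step $\ep_n$ is $\OO(n^{-2/3})$. Hence
$E-E^\infty=\OO(n^{-1/3}|\IM z|^{-k})$ on the circle. Lemma \ref{max} and Cauchy's estimates give
\begin{equation}\label{indep}
 \kappa_{n,\alpha}=\kappa_{n,\infty}+\OO(n^{-1/3}).
\end{equation}

\subsection{The value of $\kappa_{n,\infty}$}

Take $\alpha=\infty$ and drop the superscript. The jump \eqref{jump} is constant with determinant
one, so $\det\Phi'$ is analytic near $\R$. We compute its value at $1$ in two ways. First, \eqref{E}
and the equation for $A$ give
\begin{equation}\label{first}
 \det\Phi'(1)=\det\Bigl(B+nc_V\smat0100\Bigr)=nc_V^2\,\kappa_{n,\infty}+\OO(1).
\end{equation}

Second, put $T=Ye^{-ng\sigma_3}=\Phi e^{n\phi\sigma_3}$. Since $T^{-1}T'$ has trace zero,
\begin{equation}\label{loop}
 \det\Phi'=\det(T^{-1}T'-n\phi'\sigma_3)=\det T'+2n\phi'G-n^2q,\qquad G=(T^{-1}T')_{11}.
\end{equation}
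By \eqref{mult} with $p=Y_{11}'$ and $p=Y_{21}'$, and by \eqref{kernel},
\[
 G(z)=Y_{11}'Y_{22}-Y_{21}'Y_{12}-ng'=\int_\R\frac{K_n(t,t)-n\psi(t)}{z-t}\,dt .
\]
Regularity and \eqref{q} give $\phi'=h\sqrt R$, with $h$ analytic and zero-free near $J$. Here
$h(1)>0$ and $h(1)^2R'(1)=q'(1)=c_V^3$. Let $\mathcal C$ consist of one positively oriented loop around
each band, crossing $\R$ at right angles, with $V$, $h$ and $1/h$ analytic on and inside it.

We claim that $T'=\OO(1)$ on $\mathcal C$. Away from $\R$ this follows from Proposition
\ref{apriori} and Cauchy's estimates. Near a crossing point, use a branch of $g$ that is analytic
there; in each half-plane this multiplies the columns of $T$ by constants of modulus one. Then $T_1$
is analytic, and bounded by Lemma \ref{max}. So is $e^{-2n\phi}T_1$, because $\RE\phi>0$ there. By
\eqref{jump}, the function $T_2\pm\pi ie^{-2n\phi}T_1$, taken in $\pm\IM z>0$, has no jump, so Lemma
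\ref{max} bounds it as well. Cauchy's estimates for these three functions prove the claim.

Apply Cauchy's formula to $(\det\Phi'+n^2q)/h$, and use \eqref{loop} and $q(1)=0$:
\begin{equation}\label{second}
 \frac{\det\Phi'(1)}{h(1)}=\frac{2n}{2\pi i}\oint_{\mathcal C}\frac{\sqrt{R(z)}}{z-1}\,G(z)\,dz+\OO(1).
\end{equation}
The integral $\frac1{2\pi i}\oint_{\mathcal C}\frac{\sqrt{R(z)}\,dz}{(z-1)(z-t)}$ equals $\Pi(t)$ for
$t$ inside $\mathcal C$, and $\Pi(t)-\sqrt{R(t)}/(t-1)$ for $t$ outside. The extra term contributes an
exponentially small amount, by \eqref{tail} applied to $p_0,\dots,p_{n-1}$. So the right side of
\eqref{second} is $2n\Delta_n+\OO(1)$. Comparison with \eqref{first} gives
\[
 \kappa_{n,\infty}=2h(1)c_V^{-2}\Delta_n+\OO(1/n)=\kappa_n+\OO(1/n).
\]
With \eqref{indep}, and since $f_\alpha\not\equiv0$, this proves (i). Part (ii) follows at once.

\subsection{Two bands}

Here $\Pi(t)=t+\text{const}$, so $\Delta_n$ is the mean of $S_n=\tr M-n\int t\,d\mu$. That such
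statistics oscillate with $n$ goes back to \cite{BDE}. We use the ratio asymptotics for Hankel
determinants in \cite{CFWW} (see also \cite{BG}), for a linear test function. Let $V$ be a regular
polynomial with two bands, and let $\Omega$ be the mass of the right band. Then for each real $s$,
\begin{equation}\label{theta}
 \mathbb E\,e^{sS_n}=e^{\beta s^2}\,\frac{\vartheta(n\Omega+s\Upsilon)}{\vartheta(n\Omega)}\,(1+o(1)),
 \qquad\vartheta(v)=\sum_{j\in\mathbb Z}\varrho^{\,j^2}e^{2\pi ijv}.
\end{equation}
The real constants $\beta$, $\Upsilon$ and $\varrho\in(0,1)$ depend only on $J$. Also
$\Upsilon\ne0$: the number $1/|\Upsilon|$ is twice the integral of $|R|^{-1/2}$ over the gap.

If $\Omega\ne\frac12$, then $2\Omega\notin\mathbb Z$, so $2n\Omega$ does not tend to $0$ modulo $1$.
Along a subsequence, therefore, $n\Omega\to v$ modulo $1$ with $2v\notin\mathbb Z$. The logarithms of
the left sides of \eqref{theta} are convex in $s$, so their derivatives at $0$ converge along this
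subsequence: $\Delta_n\to\Upsilon\vartheta'(v)/\vartheta(v)$. Jacobi's product
\[
 \vartheta(v)=\prod_{j\ge1}(1-\varrho^{2j})\bigl(1+2\varrho^{2j-1}\cos2\pi v+\varrho^{4j-2}\bigr)
\]
shows that $\vartheta'(v)/\vartheta(v)$ is a negative multiple of $\sin2\pi v$. So the limit is not
zero.

For an example, take $J=[b,-1]\cup[0,1]$ with $b<-1$. Choose $t_0\in(-1,0)$ with
$\int_{-1}^0(t-t_0)|R(t)|^{1/2}dt=0$. Choose $\lambda>0$ so that
$\psi(t)=\frac\lambda\pi|t-t_0||R(t)|^{1/2}$ is a probability density on $J$. Let $V'/2$ be the
polynomial part of $\lambda(z-t_0)\sqrt{R(z)}$, so that $V$ is a quartic with positive leading
coefficient. By Plemelj's formula, $V'/2-g'=\lambda(z-t_0)\sqrt R$. Integrating the real part along
$\R$ shows that $V-2U$ takes one value on both bands and is strictly larger elsewhere. So $\psi$ is
the equilibrium density and $V$ is regular. As $b\uparrow-1$ the mass of the left band tends to zero,
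so the masses are unequal for $b$ near $-1$. This proves (iii). \qed

\section{Solution of the local problems $RHP^{\rightarrow}$ and $RHP^{\leftarrow}$}

This section serves only to match our functions with those of \cite{RZ}. Put $a=\min(\alpha,0)$,
$\theta(z)=\frac23z^{3/2}+az^{1/2}$ and $\rho=\sqrt{2\pi}\,e^{-\pi i/4}$. Both problems ask for a
sectionally analytic matrix $\mathcal M$, at most logarithmic at the finite ends of the contour, with
jumps
\[
 \mat10{e^{2\theta}}1\text{ on }\arg z=\pm\tfrac{2\pi}3,\qquad
 \mat01{-1}0\text{ on }(-\infty,0),\qquad
 \mat1{e^{-2\theta}}01\text{ on }(0,\alpha).
\]
All contours run from left to right, and the last is absent for $\alpha\le0$. The normalization at
infinity, in the form used in \cite[Section 6]{RZ}, is
\[
 \mathcal M(z)=\bigl(I+\OO(1/z)\bigr)\mathfrak m(z),\qquad
 \mathfrak m(z)=z^{-\sigma_3/4}\frac1{\sqrt2}\mat11{-1}1e^{-\pi i\sigma_3/4}.
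\]
By Liouville's theorem there is at most one solution, even if one only requires
$\mathcal M\mathfrak m^{-1}\to I$. The pairs on the left of \eqref{pairs} are defined in \cite{RZ} as
the entries of $\rho^{-1}e^{-\theta}\mathcal M_1$ in $|\arg z|<2\pi/3$.

\begin{proposition}
Let $\Lambda(z)=I$ for $|\arg z|<2\pi/3$, and $\Lambda(z)=\smat10{\mp1}1$ for
$2\pi/3<\pm\arg z<\pi$. The solution is
\[
 \mathcal M(z)=\mat10{-a^2/4}1\Psi(z+a)\,\rho^{\sigma_3}\Lambda(z)\,e^{\theta(z)\sigma_3}.
\]
In particular, \eqref{pairs} holds.
\end{proposition}

\begin{proof}
Since $\rho^2=-2\pi i$, the matrix $\Psi(z+a)\rho^{\sigma_3}$ has jump $\smat1101$ on
$(-\infty,\alpha-a)$. The required jumps follow. On the negative axis one uses $\theta_++\theta_-=0$
and $\smat10{-1}1\smat1101\smat10{-1}1=\smat01{-1}0$.

In the sectors where $\Lambda\ne I$, the $(1,1)$ entry of $A\rho^{\sigma_3}\Lambda$ is
$\mp\rho^{-1}\chi_\mp$. So \eqref{Airy} applies to every entry in every sector, and with \eqref{X} it
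gives
\[
 \Psi(z+a)\rho^{\sigma_3}\Lambda(z)e^{\theta(z)\sigma_3}
 =\bigl(I+\OO(1/z)\bigr)\,\mathfrak m(z)\,e^{-\delta(z)\sigma_3},
\]
where $\delta(z)=\frac23(z+a)^{3/2}-\theta(z)=\frac{a^2}4z^{-1/2}+\OO(z^{-3/2})$. Finally,
\[
 \mathfrak m\,e^{-\delta\sigma_3}\mathfrak m^{-1}
 =\mat{\cosh\delta}{z^{-1/2}\sinh\delta}{z^{1/2}\sinh\delta}{\cosh\delta}
 =\mat10{a^2/4}1+\OO(1/z),
\]
which gives the normalization. Since $\Psi_1=\vu$, we obtain \eqref{pairs}.
\end{proof}

\end{document}
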